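\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ep}{\mathbf{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SRW}{\mathrm{SRW}}
\newcommand{\ES}{\mathcal{E}_{\mathrm{SRW}}}
\newcommand{\Ew}{\mathcal{E}_{\mathrm{walk}}}
\newcommand{\Ee}{\mathcal{E}_{\mathrm{env}}}
\newcommand{\tsp}{t_{\mathrm{sp}}^{\mathrm{SRW}}}
\newcommand{\hitsrw}{t_{\mathrm{hit}}^{\mathrm{SRW}}}
\newcommand{\hitf}{t_{\mathrm{hit}}^{\mathrm{full},(\mu,p)}}
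\newcommand{\mixf}{t_{\mathrm{mix}}^{\mathrm{full},(\mu,p)}}
\newcommand{\mixfi}{t_{\mathrm{mix}}^{\mathrm{full},(\mu,p),(\infty)}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\cls}{c_{\mathrm{LS}}}

\begin{document}

\title{\bf A short proof of the comparison principle for\\ random walk on dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermon and Sousi bounded the mixing time, the hitting times, the relaxation time and the log-Sobolev constant of random walk on dynamical percolation on any finite graph in terms of simple random walk on that graph. We give a short proof of these bounds, with explicit constants and without regeneration times. It rests on one inequality between Dirichlet forms, which comes from opening an edge, crossing it and restoring its state. The proof also gives the optimal dependence of the hitting time bound on the refresh rate.
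\newline
MSC 2020 \emph{subject classifications.} Primary 60J27, 60K37.
\end{abstract}

\section{Introduction}

Random walk on dynamical percolation is the following process, due to Peres, Stauffer and Steif~\cite{PSS}. Let $G=(V,E)$ be a finite connected simple graph with $|V|\ge2$, and let $\mu>0$ and $p\in(0,1]$. Every edge carries an independent Poisson clock of rate $\mu$. At each ring its state is resampled, becoming open (state $1$) with probability $p$ and closed (state $0$) otherwise. A walker has its own clock of rate $1$. When this rings, the walker selects a uniformly random edge at its position and crosses it if it is open. The position $X_t$ and the \emph{environment} $\eta_t$ form a Markov chain on $\Omega=V\times\{0,1\}^E$, called the \emph{full process}. It is reversible with respect to $\Pi=\pi\times\pi_p$, where $\pi(x)=\deg(x)/(2|E|)$ and $\pi_p$ is the Bernoulli$(p)$ product measure.

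Mixing on the torus was analysed in \cite{PSS} for subcritical $p$ and in \cite{PSoS} for supercritical $p$. Later work treats the complete graph \cite{ST}, cover times \cite{Mar}, critical lattices \cite{Gu} and random cluster environments \cite{LS,GGM}. For general graphs, Hermon and Sousi \cite{HS} proved that the full process can be compared with the rate $1$ simple random walk (SRW) on the static graph $G$. Their argument, which uses regeneration times, is the only earlier proof we know. Here we prove their three comparison theorems by a direct computation.

Let $T_y=\inf\{t\ge0:X_t=y\}$ and $\hitf=\max_{x,y,\eta}\E_{x,\eta}[T_y]$, where $(x,\eta)$ is the initial state. For SRW we set $\hitsrw=\max_{x,y}\E_x^{\SRW}[T_y]$. Our first statement contains both parts of \cite[Theorem~1.1]{HS}.

\begin{theorem}[Hitting times]\label{thm:hit}
For all $G$, all $\mu>0$ and all $p\in(0,1]$,
\begin{equation}\label{e:hit}
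\frac1{4p}\,\hitsrw\le\hitf\le\frac{4(3+\mu)}{\mu p}\,\hitsrw .
\end{equation}
In particular, $\hitf\le 64\,\mu^{-1}\,t_{\mathrm{hit}}^{\mathrm{full},(1,p)}$ whenever $\mu\le1$.
\end{theorem}

We write $\nu(f)$ for the integral of $f$ with respect to $\nu$, and $\pi_*=\min_x\pi(x)$. The Dirichlet form of SRW is
\[
\ES(h)=\frac1{2|E|}\sum_{xy\in E}\big(h(x)-h(y)\big)^2,\qquad h\in\R^V,
\]
where each edge is counted once. Its \emph{spectral profile} and \emph{spectral-profile time} \cite{GMT} are defined, for $\delta\ge\pi_*$ and $\eps\in(0,1)$, by
\[
\Lambda(\delta)=\min\{\ES(h):\Var_\pi(h)=1,\ \pi(h\ne0)\le\delta\},
\qquad
\tsp(\eps)=\int_{4\pi_*}^{4/\eps}\frac{2\,d\delta}{\delta\Lambda(\delta)} .
\]
Let $P_t$ be the transition kernel of the full process. The $L_\infty$ mixing time $\mixfi(\eps)$ is the least $t$ such that $|P_t(z,z')/\Pi(z')-1|\le\eps$ for all $z,z'\in\Omega$. The total variation mixing time $\mixf(\eps)$ is the least $t$ such that $\|P_t(z,\cdot)-\Pi\|_{\mathrm{TV}}\le\eps$ for all $z\in\Omega$. The main result is \cite[Theorem~1.2 and Remark~1.3]{HS}, which we prove with the following constants.

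\begin{theorem}[Mixing times]\label{thm:mix}
For all $G$, all $(\mu,p)\in(0,1]^2$ and all $\eps\in(0,1)$,
\begin{equation}\label{e:mix}
\mixfi(\eps)\le\frac9{\mu p}\,\tsp(\eps)+\frac1\mu\,|\log(1-p)| .
\end{equation}
In total variation,
\begin{equation}\label{e:tv}
\mixf(\eps)\le\frac7{\mu p}\,\tsp(\eps).
\end{equation}
\end{theorem}

For a reversible chain with stationary law $\nu$ and Dirichlet form $\EE$, the \emph{relaxation time} $\rel$ and the \emph{log-Sobolev constant} $\cls$ are the best constants in
\[
\Var_\nu(f)\le\rel\,\EE(f)\qquad\text{and}\qquad\cls\,\Ent_\nu(f^2)\le\EE(f),
\]
where $\Ent_\nu(F)=\nu(F\log F)-\nu(F)\log\nu(F)$. The last statement implies \cite[Theorem~1.6]{HS}. We leave out $p=1$, when the full process on the support of $\Pi$ is just SRW.

\begin{theorem}[Log-Sobolev constant and relaxation time]\label{thm:ls}
For all $G$, all $\mu\in(0,1]$ and all $p\in(0,1)$,
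\[
\cls^{\mathrm{full},(\mu,p)}\ge\frac\mu5\min\bigg\{p\,\cls^{\SRW},\ \frac1{\log\frac1{p(1-p)}}\bigg\}
\qquad\text{and}\qquad
\rel^{\mathrm{full},(\mu,p)}\le\frac5{\mu p}\,\rel^{\SRW}.
\]
\end{theorem}

\subsection{Remarks}

\noindent(1) \textbf{Relation to the earlier bounds:} In \cite{HS} the first hitting time bound has an unspecified constant depending on $\mu$. The second has an additional mixing time term, which the authors expected to be removable in most cases. Theorem~\ref{thm:hit} removes it for every graph. Theorem~\ref{thm:ls} removes a factor $1/\log(1/\pi_*)$ from the second entry of the minimum.

\noindent(2) \textbf{Sharpness:} If $G$ is a single edge, then $\hitsrw=1$, while a walker facing a closed edge waits a time of mean $1/(\mu p)$ for it to open. So for $\mu\le1$ the factor $1/(\mu p)$ in \eqref{e:hit} cannot be improved. For $\mu\ge1$ the two sides of \eqref{e:hit} are within a factor $64$ on every graph.

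\noindent(3) \textbf{Applications:} The upper bounds in \cite{HS} for the hypercube and for transitive graphs of moderate growth follow from \eqref{e:mix} and known estimates on $\Lambda$. The matching lower bound given there for moderate growth, and the extension to random rates, use separate arguments that we do not revisit.

\section{Overview of our approach}

The full process and SRW have different state spaces. Hermon and Sousi connect them through an auxiliary chain on $V$, which records the walker at times when the environment has regenerated. Most of their work lies in passing from that chain back to the full process. They express the spectral profile through tails of exit times, and they control these tails by two inductions on $L_2$ distances of conditioned laws.

We instead regard SRW as a chain on $\Omega$, which moves by $(x,\eta)\to(y,\eta)$ whether or not $e=xy$ is open. Let $\eta^e$ be $\eta$ with $e$ set to open. The full process imitates this move along the path
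\[
(x,\eta)\to(x,\eta^e)\to(y,\eta^e)\to(y,\eta).
\]
A transition of the full process serves only one edge $e$ in this way, so the two Dirichlet forms can be compared at a cost of order $1/(\mu p)$. This is Lemma~\ref{lem:key}. Each theorem then follows by applying the appropriate inequality for SRW and waiting, if necessary, for the environment to refresh. The proof of Theorem~\ref{thm:mix} consists of Sections~\ref{s:forms}, \ref{s:profile} and~\ref{s:mix}.

The tools are classical. Comparison along paths is the method of Diaconis and Saloff-Coste \cite{DSC1}. Using moves of the environment to enable the jump of a tracer is a familiar way to bound diffusion coefficients from below; see \cite{Blondel} and the related variational argument in \cite{ABF}. The truncation and the differential inequality in Section~\ref{s:profile} follow Goel, Montenegro and Tetali \cite{GMT}. The initial waiting periods in Section~\ref{s:mix} are taken from \cite{HS}, and the one in Section~\ref{s:hit} resembles a reduction in \cite[Section~2]{SV}. No result of \cite{HS} is used.

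\section{Comparison of Dirichlet forms}\label{s:forms}

Throughout, $\Ep$ denotes expectation over $\eta\sim\pi_p$. Let $\cL$ be the generator of the full process. Its Dirichlet form is $\EE(f,g)=-\Pi(g\,\cL f)$, and we write $\EE(f)=\EE(f,f)$. By reversibility, $\EE(f)$ is the sum of $\Pi(z)\cL(z,z')(f(z)-f(z'))^2$ over unordered pairs $\{z,z'\}$. Separating steps of the walker from changes of the environment gives $\EE=\Ew+\Ee$, with
\begin{align}
\Ew(f)&=\frac p{2|E|}\sum_{e=xy\in E}\Ep\Big[\big(f(x,\eta^e)-f(y,\eta^e)\big)^2\Big],\label{e:walk}\\
\Ee(f)&=\mu p\sum_{x\in V}\pi(x)\sum_{e\in E}\Ep\Big[\big(f(x,\eta)-f(x,\eta^e)\big)^2\Big].\label{e:env}
\end{align}
For \eqref{e:walk}, note that $e$ is open with probability $p$, and that on this event the conditional law of $\eta$ is the law of $\eta^e$. For \eqref{e:env}, note that a closed edge opens at rate $\mu p$. We set
\[
K=\frac{2+\mu}{\mu p},\qquad\text{so that}\qquad K\le\frac3{\mu p}\quad\text{when }\mu\le1 .
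\]

\begin{lemma}\label{lem:key}
Every $f:\Omega\to\R$ satisfies $\Ep\big[\ES(f(\cdot,\eta))\big]\le K\,\EE(f)$.
\end{lemma}

\begin{proof}[\bf Proof]
For an edge $e=xy$, write $f(x,\eta)-f(y,\eta)=a+b+c$, where
\[
a=f(x,\eta)-f(x,\eta^e),\qquad b=f(x,\eta^e)-f(y,\eta^e),\qquad c=f(y,\eta^e)-f(y,\eta).
\]
By Cauchy--Schwarz,
\[
(a+b+c)^2\le\Big(\frac1{\mu p}+\frac1p+\frac1{\mu p}\Big)\big(\mu p\,a^2+p\,b^2+\mu p\,c^2\big)=K\big(\mu p\,a^2+p\,b^2+\mu p\,c^2\big).
\]
Take expectations, sum over $e$ and divide by $2|E|$. The terms $p\,b^2$ add up to $\Ew(f)$. The other terms are those of \eqref{e:env} for which $x$ is an endpoint of $e$. Each appears once, with $1/(2|E|)$ in place of $\pi(x)$. Since $1/(2|E|)\le\pi(x)$, they add up to at most $\Ee(f)$.
\end{proof}

For $F:\{0,1\}^E\to\R$, let $\Var_e(F)$ be the variance of $F$ in the coordinate $\eta(e)$, with the other coordinates fixed. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that $\Var_{\pi_p}(F)\le\sum_e\Ep[\Var_e(F)]$. Since $\Ep[\Var_e(F)]=p\,\Ep[(F(\eta)-F(\eta^e))^2]$, we can rewrite \eqref{e:env} as
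\begin{equation}\label{e:envvar}
\Ee(f)=\mu\sum_x\pi(x)\sum_e\Ep\big[\Var_e(f(x,\cdot))\big].
\end{equation}

\begin{lemma}\label{lem:avg}
Let $f:\Omega\to\R$ and $\bar f(x)=\Ep[f(x,\eta)]$. Then
\[
\ES(\bar f)\le K\,\EE(f)\qquad\text{and}\qquad\Var_\Pi(f)\le\Var_\pi(\bar f)+\frac1\mu\,\EE(f).
\]
\end{lemma}

\begin{proof}[\bf Proof]
The first bound follows from Lemma~\ref{lem:key} and the convexity of $\ES$. For the second, write $\Var_\Pi(f)=\Var_\pi(\bar f)+\sum_x\pi(x)\Var_{\pi_p}(f(x,\cdot))$ and apply Efron--Stein and \eqref{e:envvar}.
\end{proof}

We record two more facts. Since $G$ is simple and $\pi_*\le1/|V|$,
\begin{equation}\label{e:edges}
2|E|\le\pi_*^{-2}.
\end{equation}
Let $R_s$ be the event that every edge clock has rung by time $s$. From any initial state,
\begin{equation}\label{e:refresh}
\P(R_s^c)\le|E|e^{-\mu s}\qquad\text{and}\qquad\P(\eta_s\in\cdot\mid R_s)=\pi_p .
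\end{equation}
The position $X_s$ may depend on $\eta_s$, and we never need to know how.

\section{Comparison of hitting times}\label{s:hit}

Dirichlet's principle \cite[Theorem~3.36]{AF} states that for distinct $x,y\in V$,
\begin{equation}\label{e:dirichlet}
\min\{\ES(h):h(x)=1,\ h(y)=0\}=\frac1{\E_x^{\SRW}[T_y]+\E_y^{\SRW}[T_x]} .
\end{equation}
In particular, $(h(x)-h(y))^2\le2\hitsrw\,\ES(h)$ for every $h\in\R^V$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:hit}]
For $y\in V$ let $u(x,\eta)=u_y(x,\eta)=\E_{x,\eta}[T_y]$. This is finite, because $\Omega$ is finite and $y$ can be reached from every state. We have $u(y,\cdot)=0$, and $-\cL u=1$ at all other states. Hence
\begin{equation}\label{e:poisson}
\EE(u,f)=\Pi(f)\quad\text{whenever }f(y,\cdot)=0,\qquad\text{and in particular}\qquad\EE(u)=\Pi(u).
\end{equation}

For the upper bound, put $M(\eta)=\max_xu(x,\eta)$. We apply \eqref{e:dirichlet} to $u(\cdot,\eta)$ for each $\eta$, and then use Lemma~\ref{lem:key} and \eqref{e:poisson}:
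\[
(\Ep[M])^2\le\Ep[M^2]\le2\hitsrw\,\Ep\big[\ES(u(\cdot,\eta))\big]\le2K\hitsrw\,\Pi(u)\le2K\hitsrw\,\Ep[M].
\]
Thus $\Ep[M]\le2K\hitsrw$. Let $H=\max_\Omega u$ and $s=\mu^{-1}\log(2|E|)$. By the Markov property and \eqref{e:refresh}, every initial state satisfies
\[
u(x,\eta)\le s+\E_{x,\eta}[u(X_s,\eta_s)]\le s+\Ep[M]+H/2 .
\]
Therefore $H\le2s+4K\hitsrw$. In discrete time the mean return time of SRW to a vertex $v$ is $1/\pi(v)$, so $\hitsrw\ge1/\pi_*-1\ge\log(1/\pi_*)$. By \eqref{e:edges} this gives $s\le2\hitsrw/\mu$, and the upper bound in \eqref{e:hit} follows.

For the lower bound, \eqref{e:dirichlet} provides $x,y$ and $h$ with $h(x)=1$, $h(y)=0$ and $\ES(h)\le1/\hitsrw$. Exchanging $x$ with $y$ and $h$ with $1-h$ if necessary, we may assume that $\pi(h)\ge1/2$. The function $f(v,\eta)=h(v)$ has $\EE(f)=p\,\ES(h)$. By \eqref{e:poisson} and Cauchy--Schwarz,
\[
\frac14\le\Pi(f)^2=\EE(u_y,f)^2\le\EE(u_y)\,\EE(f)\le\hitf\cdot\frac p{\hitsrw}.
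\]
The last assertion of the theorem combines the upper bound at $\mu$ with the lower bound at $\mu=1$.
\end{proof}

\section{The spectral profile}\label{s:profile}

The function $\Lambda$ is a positive non-increasing step function, equal to $1/\rel^{\SRW}$ on $[1,\infty)$. Testing it with the indicator of a vertex of mass $\pi_*\le1/2$ gives
\begin{equation}\label{e:crude}
\Lambda(\delta)\le\frac1{1-\pi_*}\le2,\qquad\text{and hence}\qquad\tsp(\eps)\ge\log\frac1{\pi_*\eps}\ge\log2 .
\end{equation}
The next lemma is \cite[Lemma~2.1]{GMT}, written in the additive form of a super-Poincar\'e inequality \cite{Wang}.

\begin{lemma}\label{lem:trunc}
If $g:V\to[0,\infty)$ has $\pi(g)=1$, then for all $\delta\ge\pi_*$,
\[
\Var_\pi(g)\le\frac{\ES(g)}{\Lambda(\delta)}+\frac2\delta .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $h=(g-1/\delta)_+$. Then $\ES(h)\le\ES(g)$, and $\pi(h\ne0)\le\delta$ by Markov's inequality. So $\Var_\pi(h)\le\ES(g)/\Lambda(\delta)$. On the other hand $h^2\ge g^2-2g/\delta$ and $0\le\pi(h)\le1$, so $\Var_\pi(h)\ge\Var_\pi(g)-2/\delta$.
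\end{proof}

For a law $\nu$ on $\Omega$ with density $f$ with respect to $\Pi$, we write $\|\nu-\Pi\|_2^2=\Var_\Pi(f)$. When $p=1$, densities are taken on the support of $\Pi$.

\begin{proposition}\label{prop:decay}
Let $(\mu,p)\in(0,1]^2$ and $\eps\in(0,1)$. If $\|\nu-\Pi\|_2^2\le1/\pi_*$, then
\[
\|\nu P_t-\Pi\|_2^2\le\eps\qquad\text{for all }t\ge\frac5{2\mu p}\,\tsp(\eps).
\]
\end{proposition}

\begin{proof}[\bf Proof]
Let $f_s$ be the density of $\nu P_s$ and let $v(s)=\Var_\Pi(f_s)$. By reversibility $\partial_sf_s=\cL f_s$, so $v'(s)=-2\EE(f_s)\le0$. The function $\bar f_s$ is non-negative with $\pi(\bar f_s)=1$. Lemmas~\ref{lem:avg} and~\ref{lem:trunc}, together with $\Lambda\le2$, therefore give for all $\delta\ge\pi_*$
\begin{equation}\label{e:super}
v(s)\le\Big(\frac K{\Lambda(\delta)}+\frac1\mu\Big)\EE(f_s)+\frac2\delta\le\frac{5\,\EE(f_s)}{\mu p\,\Lambda(\delta)}+\frac2\delta .
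\end{equation}
Suppose that $v(t)>\eps$. For $s\le t$ the number $\delta(s)=4/v(s)$ then lies in $[4\pi_*,4/\eps)$. With this choice of $\delta$ the last term in \eqref{e:super} is $v(s)/2$, and we obtain
\[
\frac{\delta'(s)}{\delta(s)}=\frac{2\EE(f_s)}{v(s)}\ge\frac{\mu p}5\,\Lambda(\delta(s)).
\]
Dividing by $\Lambda(\delta(s))$ and integrating over $[0,t]$ yields
\[
\frac{\mu p}5\,t\le\int_{\delta(0)}^{\delta(t)}\frac{d\delta}{\delta\Lambda(\delta)}<\frac12\,\tsp(\eps).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:mix}}\label{s:mix}

It remains to bring the process within the range of Proposition~\ref{prop:decay}. This happens once the environment has mixed, wherever the walker is.

\begin{proof}[\bf Proof of \eqref{e:mix}]
We may assume that $p<1$, since otherwise the bound is infinite. By reversibility, for all $z,z'\in\Omega$,
\begin{equation}\label{e:kernel}
\frac{P_{2t}(z,z')}{\Pi(z')}-1=\sum_{w\in\Omega}\Pi(w)\Big(\frac{P_t(z,w)}{\Pi(w)}-1\Big)\Big(\frac{P_t(z',w)}{\Pi(w)}-1\Big).
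\end{equation}
Let
\[
t_0=\frac1{2\mu}\log\frac{2|E|}{\pi_*\,p(1-p)} .
\]
Consider an edge whose initial state has stationary probability $q\in\{p,1-p\}$. It is in that state at time $2t_0$ with probability at most $q+e^{-2\mu t_0}\le q\,(1+\pi_*/(2|E|))$. The edges are independent, so for every $z=(x,\eta)$,
\[
\frac{P_{2t_0}(z,z)}{\Pi(z)}\le\frac{\P_{x,\eta}(\eta_{2t_0}=\eta)}{\pi_*\,\pi_p(\eta)}\le\frac1{\pi_*}\Big(1+\frac{\pi_*}{2|E|}\Big)^{|E|}\le\frac{e^{\pi_*/2}}{\pi_*}\le\frac1{\pi_*}+1 .
\]
By \eqref{e:kernel} with $z'=z$, this says that $\|P_{t_0}(z,\cdot)-\Pi\|_2^2\le1/\pi_*$. Proposition~\ref{prop:decay} now gives $\|P_t(z,\cdot)-\Pi\|_2^2\le\eps$ for all $z$ at time $t=t_0+\frac5{2\mu p}\tsp(\eps)$. Applying Cauchy--Schwarz to \eqref{e:kernel}, we conclude that
\[
\mixfi(\eps)\le2t_0+\frac5{\mu p}\,\tsp(\eps).
\]
Finally, \eqref{e:edges} and \eqref{e:crude} give $\log(2|E|/\pi_*)\le3\tsp(\eps)$ and $\log(1/p)\le1/(ep)\le\tsp(\eps)/p$. Hence $2t_0\le\frac4{\mu p}\tsp(\eps)+\frac1\mu|\log(1-p)|$, which proves \eqref{e:mix}.
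\end{proof}

\begin{proof}[\bf Proof of \eqref{e:tv}]
Let $s=\mu^{-1}\log(2|E|/\eps)$, which is at most $2\tsp(\eps)/\mu$ by \eqref{e:edges} and \eqref{e:crude}. Fix an initial state $z$, and let $\nu$ be the law of $(X_s,\eta_s)$ given $R_s$. By \eqref{e:refresh} we have $\P(R_s^c)\le\eps/2$ and $\nu(x,\eta)\le\pi_p(\eta)\le\Pi(x,\eta)/\pi_*$. In particular $\|\nu-\Pi\|_2^2\le1/\pi_*$.

Since $\Lambda$ is constant on $[1,\infty)$, the integral defining $\tsp$ has the same value over $[4/\eps,4/\eps^2]$ as over $[4,4/\eps]$. So $\tsp(\eps^2)\le2\tsp(\eps)$. For $t=\frac5{\mu p}\tsp(\eps)$, Proposition~\ref{prop:decay} with $\eps^2$ in place of $\eps$ gives
\[
\|P_{s+t}(z,\cdot)-\Pi\|_{\mathrm{TV}}\le\P(R_s^c)+\tfrac12\|\nu P_t-\Pi\|_2\le\eps .\qedhere
\]
\end{proof}

\section{Log-Sobolev constant}

We use two standard facts. First, entropy is subadditive: if $\nu=\nu_1\times\dots\times\nu_n$ and $F\ge0$, then $\Ent_\nu(F)\le\sum_i\nu(\Ent_{\nu_i}(F))$, where $\Ent_{\nu_i}$ acts on the $i$-th coordinate \cite[Theorem~4.10]{BLM}. Second, under the Bernoulli$(p)$ law every $F:\{0,1\}\to\R$ satisfies $\Ent(F^2)\le\beta_p\Var(F)$, where $\beta_p=\frac1{1-2p}\log\frac{1-p}p$ and $\beta_{1/2}=2$ \cite[Theorem~A.2]{DSC2}. With $r=1-2p$ we have
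\[
\beta_p=2+\sum_{k\ge1}\frac{2r^{2k}}{2k+1}\le2+\sum_{k\ge1}\frac{r^{2k}}k=2+\log\frac1{4p(1-p)}\le2\log\frac1{p(1-p)} .
\]

\begin{proof}[\bf Proof of Theorem~\ref{thm:ls}]
Apply subadditivity to $\Pi$, whose factors are $\pi$ and one Bernoulli law for each edge. By \eqref{e:envvar} and Lemma~\ref{lem:key},
\[
\Ent_\Pi(f^2)\le\Ep\big[\Ent_\pi(f(\cdot,\eta)^2)\big]+\frac{\beta_p}\mu\,\Ee(f)\le\Big(\frac K{\cls^{\SRW}}+\frac{\beta_p}\mu\Big)\EE(f).
\]
Since $K\le3/(\mu p)$, this proves the first bound. For the second, Lemma~\ref{lem:avg} gives
\[
\Var_\Pi(f)\le\rel^{\SRW}\,\ES(\bar f)+\frac1\mu\,\EE(f)\le\Big(K\rel^{\SRW}+\frac1\mu\Big)\EE(f),
\]
and $\rel^{\SRW}\ge1/2$ by \eqref{e:crude}.
\end{proof}

\end{document}
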